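\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}
\newcommand{\bC}{\mathbb C}\newcommand{\bQ}{\mathbb Q}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}\newcommand{\bT}{\mathbb T}\newcommand{\bL}{\mathbb L}
\newcommand{\mO}{\mathcal O}\newcommand{\mX}{\mathcal X}\newcommand{\mY}{\mathcal Y}
\newcommand{\mD}{\mathcal D}\newcommand{\mL}{\mathcal L}\newcommand{\mA}{\mathcal A}
\newcommand{\mK}{\mathcal K}\newcommand{\mH}{\mathcal H}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Hom}{Hom}
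\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ord}{ord}

\title[Fano type fibers in a family of threefolds]
{Fano type fibers in a family of threefolds -- maximal boundary case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14E30, 14J32, 14D07}
\keywords{Fano type variety, log Calabi--Yau pair, period map, constructibility.}

\begin{document}

\begin{abstract}
Choi, Li and Zhou asked whether a family with a Zariski dense set of Fano type fibers is generically of Fano type. We study this for smooth threefolds with a simple normal crossing anticanonical divisor that has a triple point. We prove that the Fano type locus is a union of sets defined by multiplicative relations among periods, and that the roots of unity in these relations have universally bounded order. We deduce a positive answer for one-parameter families with multiplicatively independent periods, for families with at most two periods, and, over any base, for the blow-ups of toric threefolds that arise in cluster theory.
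\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties are defined over $\bC$.

A normal projective variety $X$ is of Fano type if $-(K_X+\Delta)$ is ample for some klt pair $(X,\Delta)$. Choi, Li and Zhou \cite{CLZ} proved that the cones of divisors and the Mori chamber decomposition are generically constant in a family that is of Fano type over its base. In boundedness problems one often knows only that a Zariski dense set of fibers is of Fano type. This led them to the following question.

\begin{question}[{\cite[Question 1.1]{CLZ}}]\label{que}
Suppose that a projective family $X\to T$ has Fano type fibers over a Zariski dense set $S\subset T$. Is $X$ of Fano type over a non-empty open subset of $T$?
\end{question}

They obtained a positive answer when these fibers are weak Fano, are very general, or admit klt complements of bounded index \cite[Theorem 1.2]{CLZ}. Kim settled the case of surfaces and the case of constant anticanonical volume \cite{Kim25}, and proved a local version under a $\mathcal D$-simplicity hypothesis \cite{Kim26}. As noted in \cite{Kim26}, the problem is a characteristic zero counterpart of a question of Schwede and Smith \cite{SS}.

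By \cite[Theorem 1.2]{CLZ}, the family always carries an lc Calabi--Yau boundary after shrinking $T$. The difficulty is to remove its lc places in a uniform way. We consider threefolds for which the space of lc places has the largest possible dimension. A \emph{maximal pair} is a smooth projective threefold $X$ together with a reduced snc divisor $D\sim-K_X$ that has a triple point. After a finite \'etale base change, a family of maximal pairs has a lattice $K$ and a \emph{period map}
\[
\chi\colon T\to\bT=\Hom(K,\bC^*),\qquad t\mapsto\chi_t
\]
(see Section \ref{sec:pre}). This is the analogue of the period map for surfaces with an anticanonical cycle \cite{GHKa}.

Periods are a natural source of dense, non-constructible loci. Lee and Nagaoka \cite{LN} answered the Mori dream space version of Question \ref{que} negatively, with a family of surfaces whose fiber is a Mori dream space exactly when its period is a root of unity. Our first theorem shows that the Fano type property is also governed by periods, but that roots of unity of large order play no role in it.

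\begin{theorem}\label{thm:structure}
There is an absolute integer $c\geq1$ with the following property. Let $(X,D)\to T$ be a family of maximal pairs, and suppose that $X_s$ is of Fano type. Then there is a saturated sublattice $\Lambda_s\subset K$ such that
\begin{enumerate}
\item $\chi_s(\beta)^c=1$ for all $\beta\in\Lambda_s$, and
\item $X_t$ is of Fano type for every $t$ in the connected component through $s$ of
\[
\{t\in T\mid \chi_t(\beta)=\chi_s(\beta)\text{ for all }\beta\in\Lambda_s\}.
\]
\end{enumerate}
\end{theorem}

Question \ref{que} thus becomes a finiteness problem for the lattices $\Lambda_s$. We solve it in three cases. A family of maximal pairs is \emph{complete} if its base is smooth and its Kodaira--Spencer map is surjective at every point.

\begin{theorem}\label{thm:main}
Let $(X,D)\to T$ be a family of maximal pairs with Fano type fibers over a Zariski dense set $S\subset T$. Assume one of the following.
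\begin{enumerate}[label=(\roman*)]
\item The family is pulled back from a complete family whose period map is a surjection onto a torus with connected fibers, followed by an isogeny.
\item For every $s\in S$, the group $\{\beta\in K\mid\chi_s(\beta)=1\}$ has rank at most one.
\item $\rk K\leq2$.
\end{enumerate}
Then every fiber is of Fano type, and $X$ is of Fano type over a non-empty open subset of $T$.
\end{theorem}

Nothing is assumed about anticanonical volumes, klt complements or the positivity of $-K$ on the generic fiber. In each case, the invariance of cones and of the minimal model program in \cite[Theorems 1.5 and 1.6]{CLZ} follows. Here are two concrete consequences.

\begin{corollary}\label{cor:main}
Question \ref{que} has a positive answer for
\begin{enumerate}
\item every family of maximal pairs over a curve $T$ such that $\chi(T)$ lies in no proper algebraic subgroup of $\bT$, and
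\item every subfamily of the families of blow-ups of toric threefolds described in Section \ref{subsec:toric}.
\end{enumerate}
\end{corollary}

We do not answer Question \ref{que} in general, nor for all maximal pairs. What limits the proof of case (i) is that the period map of a complete family may omit torsion points or have disconnected fibers.

The proofs rest on the three-cycles in $X\setminus D$ on which all regular three-forms integrate to zero. The Fano type property deforms as long as the periods of these cycles remain zero. A topological bound for affine log Calabi--Yau threefolds controls the roots of unity that such cycles can impose. Applied where several Fano type loci meet, this bound forces finiteness. The deformation argument adapts methods of Namikawa \cite{Nam} and Sano \cite{San} for unobstructedness, and of de Fernex and Hacon \cite{dFH} for the extension of sections.

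The paper is organized as follows. Section \ref{sec:pre} recalls periods and the results that we quote. Section \ref{sec:torus} proves the topological bound. Section \ref{sec:def} treats specialization and deformation of Fano type fibers and proves Theorem \ref{thm:structure}. Section \ref{sec:dense} proves Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\section{Preliminaries}\label{sec:pre}

We follow \cite{Kol} for singularities of pairs. We use freely that on a variety of Fano type every divisor has an MMP and every nef divisor is semiample \cite{BCHM}. An lc place is a prime divisor of log discrepancy zero, and we identify it with its valuation.

Let $(X,D)$ be a projective lc pair with $K_X+D\sim0$. Every effective $\bQ$-divisor that is $\bQ$-linearly equivalent to $D$ has the form $D+\epsilon\dv f$ with $f\in\mO(X\setminus D)$. Hence $X$ is of Fano type if and only if $D$ is big and
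\begin{equation}\label{eq:f0}
\text{some $f_0\in\mO(X\setminus D)$ satisfies $v(f_0)<0$ for every lc place $v$.}
\end{equation}
In particular, extracting lc places preserves the Fano type property.

We will use the following results.
\begin{enumerate}[label=(\alph*)]
\item\label{f:link} If a projective dlt pair with $K_X+D\sim0$ has a zero-dimensional stratum, then every stratum contains one. The iterated residues of a generator of $H^0(K_X+D)$ at such points agree up to sign, on all crepant models \cite[\S\S4.4--4.5]{Kol}.
\item\label{f:lc} An intersection of lc centers is a union of lc centers, and minimal lc centers are normal \cite[Theorem 9.1]{Fuj}.
\item\label{f:artin} A constructible sheaf on an affine algebraic set $B$ has no cohomology in degrees greater than $\dim B$ (Artin vanishing \cite[Theorem 3.1.13]{Laz}).
\item\label{f:bab} Canonical Fano varieties of dimension at most three are bounded \cite{KMMT}.
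\item\label{f:zan} Let $W\to\bT$ be a finite cover of a torus, with $W$ normal and irreducible, that factors through no non-trivial isogeny. There are finitely many proper subtori such that, for every subtorus contained in none of them, each of its torsion translates has irreducible preimage \cite[Proposition 2.1 and Theorem 3]{Zan}.
\item\label{f:mau} An irreducible curve in a torus that lies in no proper algebraic subgroup meets the union of all algebraic subgroups of codimension two in a finite set \cite{Mau,BMZ}.
\end{enumerate}

Let $(X,D)$ be a maximal pair, let $U=X\setminus D$, and let $\Omega$ generate $H^0(K_X+D)=F^3H^3(U)$. By \ref{f:link} and adjunction, the double curves and the components of $D$ are rational. Thus $\Gr^W_{-5}H_3(U)=0$ and $\Gr^W_{-4}H_3(U)$ is of Tate type. The space $W_{-6}H_3(U)$ is spanned by the small real torus around a triple point. Give $H_3(U,\bZ)/\text{torsion}$ the induced weight filtration, and put
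\[
\bZ\gamma_0=W_{-6},\qquad K=W_{-4}/W_{-6},\qquad
\chi(\beta)=\exp\Big(2\pi i\int_{\tilde\beta}\Omega\Big/\int_{\gamma_0}\Omega\Big),
\]
where $\tilde\beta\in W_{-4}$ lifts $\beta\in K$.

A subring $R\subset\mO(U)$ \emph{kills} $\beta\in K$ if $\beta$ has a lift $\alpha\in W_{-4}H_3(U,\bQ)$ with
\[
\int_\alpha f\,\Omega=0\quad\text{for all }f\in R .
\]
Taking $f=1$ shows that $\alpha$ is unique. The classes killed by $R$ form a saturated sublattice $\Theta(R)\subset K$.

A \emph{family of maximal pairs} is a projective log smooth morphism $(X,D)\to T$ onto a variety, whose fibers are maximal pairs. The monodromy on $K$ is finite, since $K$ is polarizable of Tate type. After a finite \'etale base change, we always assume that the monodromy fixes $K$, $\gamma_0$ and every stratum. The period map is then a morphism, because admissible extensions of $\bZ(0)$ by $\bZ(1)$ are classified by invertible regular functions (cf.\ \cite{Car,SZ}). Its differential is the composite
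\begin{equation}\label{eq:dchi}
T_tT\to H^1(T_{X_t}(-\log D_t))\xrightarrow[\sim]{\ \lrcorner\,\Omega\ }\Gr_F^2H^3(U_t)\twoheadrightarrow\Hom(K,\bC).
\end{equation}
So the period map of a complete family is smooth.

Deformations of maximal pairs are unobstructed \cite{KKP,Iac}. If one fiber is of Fano type, then $H^i(\mO_{X_t})=0$ for all $i>0$ and all $t$. A Hilbert scheme then shows that, after replacing $T$ by a frame bundle over it, the family is pulled back from a complete family. We write $M$ for the base of a complete family.

\section{Divisibility of the torus class}\label{sec:torus}

A \emph{positive pair} is a projective lc pair $(X,D)$ such that $X$ is of Fano type, $K_X+D\sim0$, and a dlt model has a zero-dimensional stratum. Its \emph{ring} is $R=\mO(X\setminus D)$. The affine variety $V=\Spec R$ is the complement of the boundary in the anticanonical model of $X$. It has canonical singularities, and a generator $\Omega$ of $H^0(K_X+D)$ trivializes $\omega_V$.

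Let $n=\dim X$. A small torus around a zero-dimensional stratum gives a class $\gamma\in H_n(V,\bZ)$. We normalize $\Omega$ by $\int_\gamma\Omega=1$. Let $\tilde V\to V$ be a resolution. The cohomology of a variety of dimension less than $n$ has weights less than $2n$, so $V$ and $\tilde V$ have the same $\Gr^W_{2n}H^n$. Also $F^nH^n(\tilde V)=\bC\Omega$. Therefore
\begin{equation}\label{eq:weight}
W_{-2n}H_n(V,\bQ)=\bQ\gamma\neq0 .
\end{equation}
By \ref{f:link}, the rational class $\gamma$ is independent of all choices up to sign. After blowing up strata, it can be represented in any given dense open subset of $V$. Let $d(V)$ be the positive generator of $\{\pi(\gamma)\mid\pi\in H^n(V,\bZ)\}$.

\begin{proposition}\label{prop:div}
There is an integer $c\geq1$ such that $d(V)$ divides $c$ for every positive pair of dimension at most three.
\end{proposition}

\begin{proof}
We bound $d(V)$ by induction on $n$. If $n=1$, then $V=\bC^*$ and $d(V)=1$. In a bounded set of positive pairs, $d(V)$ takes finitely many values, by simultaneous resolution and topological triviality over a stratification of the base. Fix $f_0$ as in \eqref{eq:f0}.

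Step 1. We attach a partial compactification of $V$ to an lc place $E$. Put
\[
R_E=\{f\in R\mid E(f)\geq0\},\qquad B=\Spec R_E .
\]
Take a $\bQ$-factorial dlt model with boundary $E+D'$. A $D'$-MMP contracts only components of $D'$, and ends with a contraction onto a projective variety $\bar B\supset B$. The transform of $D'$ is the pullback of an ample divisor supported on $\bar B\setminus B$. Let $\bar Y\to\bar B$ be the relative ample model of $E$, which is relatively big. The divisor $E$ is not contracted, since otherwise $R=R_E$, while $f_0\notin R_E$.

Restricting over $B$ gives a contraction $p\colon\bar V\to B$. Here $\bar V$ is klt, $K_{\bar V}+E\sim0$, the divisor $E$ is $p$-ample, and $\bar V\setminus E=V$. The lc places with center on $\bar V$ are those that are non-negative on $R_E$.

On a dlt modification of $\bar Y$, let $Z$ be a stratum that is minimal among those meeting the preimage of $B$. Its different $D_Z$ is integral. It has the same support as the pullback $H$ of the above ample divisor, and this support contains all lc centers of $(Z,D_Z)$. Suppose that $Z$ is generically finite over its image in $\bar B$. Then $(Z,D_Z-\epsilon H)$ is a klt weak log Fano pair. By \ref{f:link}, $(Z,D_Z)$ is a positive pair, and its affine variety $V_Z$ is finite over $B$.

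For an open subset $h\colon B^\circ\hookrightarrow B$, put $\mK=h_!h^*R(p|_V)_*\bZ$. There is a natural map $H^n(B,\mK)\to H^n(V,\bZ)$. All the classes below are constructed in $H^n(B,\mK)$.

Step 2. In Steps 2 and 3, assume that $E(g)>0$ for some lc place $E$ and some $0\neq g\in R$. Then $p$ is birational. By the negativity lemma, $E_B=p(E)$ is a divisor. We show by the usual tie-breaking that $E$ can be chosen so that $(B,E_B)$ is plt.

Take a log resolution of $B$, of $\dv f_0$, and of a principal divisor containing $E_B$. Let $\sum F_i$ be the resulting snc divisor. We may assume that $-\sum b_iF_i$ is very ample for some integers $b_i>0$. After scaling and perturbing the $b_i$, the ratios $b_i/|F_i(f_0)|$ are pairwise distinct as $F_i$ runs over the lc places on the resolution. Let $a/b$ be the largest ratio, attained at $E'$. A general section of $\mO(-\sum b_iF_i)$ is a function $g'\in R_E$. Put $f=f_0^a(g')^b$.

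Every lc place with center on $B$ is monomial on the resolution. So $E'(f)=0$, and $v(f)<0$ for every other such place $v$. Since $R_{E'}\supset R_E[f]$, the only lc place that is non-negative on $R_{E'}$ is $E'$. We replace $E$ by $E'$.

Step 3. Now $E_B$ is normal, and it equals $V_Z$ for $Z=E$. Choose a proper closed subset $N\subset E_B$ such that $p$ is an isomorphism over $B^\circ=B\setminus N$, and $B$ and $E_B$ are smooth along $E_B\setminus N$. The cohomology sheaves of $\mK$ are $h_!\bZ$ in degree $0$ and $h_!\bZ_{E_B\setminus N}$ in degree $1$. By \ref{f:artin} for $B$ and for $N$, both maps
\[
H^n(B,\mK)\to H^{n-1}(E_B,N;\bZ)\to H^{n-1}(E_B,\bZ)
\]
are surjective. The class $\gamma$ is the tube over the torus class of $E_B$. Hence $d(V)$ divides $d(E_B)$, which is bounded by induction.

Step 4. From now on, assume that no non-zero element of $R$ vanishes along an lc place. Then, for every $E$, all lc centers on $\bar V$ dominate $B$. Choose $E$ with $b=\dim B$ maximal. We show that the general fiber of $p$ can be taken to be canonical.

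Let $k=\bC(B)$. For an lc place $v$ that is trivial on $k$, let $\ell_E(v)=v(E)$ be its log discrepancy with respect to $(\bar V,0)$. Since $E$ is $p$-ample, $\ell_E(v)$ is the least number $a$ such that $v(f)\geq aE(f)$ for all $0\neq f\in R\otimes_{R_E}k$.

If the generic fiber is not canonical, some divisor $E'$ over it has log discrepancy less than one. As $K_{\bar V}+E\sim0$, it is an lc place. We have $R_{E'}\supset R_E$. Since $b$ is maximal and $k$ is algebraically closed in $\bC(V)$, the fraction field of $R_{E'}$ is again $k$. The description of $\ell_E$ gives
\[
\ell_E(v)\leq\ell_E(E')\,\ell_{E'}(v).
\]
So, if we repeat the replacement, $\ell_E$ strictly decreases along the resulting sequence of places. A klt variety has only finitely many divisors of log discrepancy less than one, so the process stops. By \ref{f:bab}, the general fiber $(\bar V_t,E_t)$ then belongs to a bounded family. This finishes the proof when $b=0$.

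Step 5. Let $b>0$. Choose $Z$ as in Step 1, and choose $B^\circ$ so that all the relevant maps are topological fibrations over it. By \ref{f:artin},
\begin{equation}\label{eq:lift}
H^n(B,\mK)\to H^b(B,h_!\mathcal Q)\ \text{ is surjective for every quotient $\mathcal Q$ of }h^*R^{n-b}(p|_V)_*\bZ .
\end{equation}

First suppose that $\dim Z=b$. The degree $e$ of $q\colon V_Z\to B$ is bounded: it is at most two if $\bar V_t$ is a curve, and at most twice the number of nodes of $E_t$ if $\bar V_t$ is a surface. Each $z\in q^{-1}(t)$ gives an oriented torus in $V_t$, with rational class $\varepsilon_z\gamma_t$ and $\varepsilon_z=\pm1$. Evaluation on these tori maps $h^*R^{n-b}(p|_V)_*\bZ$ onto the rank one subsystem of $h^*q_*\bZ$ generated by $d(V_t)\,\varepsilon$, where $\varepsilon=(\varepsilon_z)_z$.

Let $P$ be the algebraic correspondence on $q^{-1}(B^\circ)$ given by $(a_z)_z\mapsto(\sum\varepsilon_za_z)\varepsilon$. The iterated residue $\Omega_Z$ satisfies $P\Omega_Z=e\Omega_Z$. By \eqref{eq:weight}, $P\gamma_Z=e\gamma_Z$ in $H_b(V_Z,\bQ)$. Choose $\pi_Z\in H^b(V_Z,\bZ)$ with $\pi_Z(\gamma_Z)=d(V_Z)$, and lift it to $H^b(B,h_!h^*q_*\bZ)$ by \ref{f:artin}. By \eqref{eq:lift}, $d(V_t)P\pi_Z$ lifts to $H^n(B,\mK)$. Its value on $\gamma$ is $e\,d(V_t)\,d(V_Z)$, which is non-zero and bounded.

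In the remaining case $n=3$, $b=1$ and $Z=E$. The fiber $\bar V_t$ is a Du Val del Pezzo surface, and $E_t$ is an elliptic curve in its smooth locus. The residue map $H^2(V_t,\bZ)\to H^1(E_t,\bZ)$ has cokernel contained in the finite group $H^3(\bar V_t,\bZ)$, whose order $a$ is bounded.

The minimal resolution of $Z$ is a rational surface with a genus one fibration. Its anticanonical cycle supports the fiber over the single point of $\bar B\setminus B$. On the relatively minimal model this fiber has type ${}_mI_l$ with $l\geq1$. Here $m$ divides the degree on $E_t$ of every line bundle on the surface, so $m\leq K_{\bar V_t}^2\leq9$.

Let $\mH$ be the local system on $B^\circ$ with fibers $H^1(E_t,\bZ)$. The Jacobian fibration is a rational surface, hence simply connected. So the coinvariants $H^2_c(B^\circ,\mH)$ vanish, and $H^1(B,h_!\mH)\to H^1(S^1,\mH)$ is surjective for a circle $S^1$ around infinity. The torus $\gamma_Z$ fibers over $S^1$, and its fiber is $m$ times the primitive vanishing cycle. Thus some class in $H^1(B,h_!\mH)$ has value $m$ on $\gamma_Z$. By \eqref{eq:lift}, $d(V)$ divides $am$.
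\end{proof}

\begin{corollary}\label{cor:order}
Let $(X,D)$ be a maximal pair. Let $R\subset\mO(U)$ be the ring of a positive pair that is crepant birational to $(X,D)$. Then $\chi(\beta)^c=1$ for all $\beta\in\Theta(R)$.
\end{corollary}

\begin{proof}
Let $V=\Spec R$. Choose a class in $H^3(V,\bZ)$ with value $c$ on the torus class, and let $\pi$ be its pullback to $U$. Then $\pi(\gamma_0)$ divides $c$. By \cite{Har}, the class is represented by a three-form on the formal completion of an affine space along $V$. On the smooth locus of $V$ this form equals $f\Omega$, and $f\in R$ by normality. So $\pi=[f\Omega]$.

Write an integral lift of $\beta$ as $\alpha+u\gamma_0$, where $u\in\bQ$ and $\alpha$ is the lift in the definition of $\Theta(R)$. Then $\pi(\alpha)=0$, so $u\,\pi(\gamma_0)\in\bZ$. Finally, $\chi(\beta)=e^{2\pi iu}$.
\end{proof}

\section{Specialization and deformation of Fano type fibers}\label{sec:def}

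\subsection{Specialization}
Let $(X,D)\to B$ be a family of maximal pairs. For $t\in B$, let $R_{B,t}\subset\mO(U_t)$ be the ring of functions that extend to $X\setminus D$ over a Zariski neighborhood of $t$.

\begin{proposition}\label{prop:spec}
Assume that $B$ is smooth and that $X$ is of Fano type over a non-empty open subset of $B$. Then every $X_t$ is of Fano type, and $R_{B,t}$ is the ring of a positive pair crepant birational to $(X_t,D_t)$.
\end{proposition}

\begin{proof}
We shrink $B$ around $t$ freely. Let $H$ denote the pullback, to any model, of the sum of the coordinate hyperplanes at $t$.

Step 1. We find a function in $R_{B,t}$ satisfying \eqref{eq:f0}. Choose $f_0\in\mO(X\setminus D)$ satisfying \eqref{eq:f0} on the generic fiber. Blow up strata so as to refine the normal fans of the Newton polyhedra of $f_0$ at the triple points. We obtain a family $(X',D')\to B$ on which $\dv f_0=G-L$, where $L\geq0$ has support $D'$ and $G\geq0$ contains no stratum of $D'$. The pair $(X',D'+\epsilon\dv f_0)$ is klt, so $X'$ is of Fano type over $B$.

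Run an $L$-MMP over $B$. We claim that each step is an isomorphism near the triple points of $D'_t$. Suppose that this holds up to some model $X''$. Every stratum of $D'+H$ contains one of these points, so $(X'',D''+H)$ is dlt. Suppose that the next step contracts a curve $\Gamma$ through such a point $x$.

Since $L\cdot\Gamma<0$, the curve $\Gamma$ lies in a component $E$ of $D''_t$. This is a normal surface with $K_E+D_E\sim0$, and $x$ is a node of $D_E$. Each stratum of $D''_t$ is the specialization of a stratum not contained in $G$, so $L$ is pseudo-effective on it. Hence $\Gamma\not\subset D_E$ and $\Gamma^2<0$. But $K_E\cdot\Gamma=-D_E\cdot\Gamma\leq-2$. This contradicts adjunction on the minimal resolution of $E$, and proves the claim.

At the end of the MMP, $L$ is semiample. So some $f\in H^0(X',mL)$ generates $\mO(mL)$ at all triple points of $D'_t$, and $f|_{U_t}$ satisfies \eqref{eq:f0}. As $D_t$ is big by semicontinuity, $X_t$ is of Fano type.

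Step 2. Put $\Delta=D+\epsilon\dv f$ for small $\epsilon>0$. The pair $(X,\Delta+H)$ is lc, and $X_t$ is its only lc center over $t$. Let $X^+\to B$ be the relative anticanonical model. The map $X\dashrightarrow X^+$ is a morphism on $X\setminus D$, and it is crepant for both $D$ and $\Delta$.

By \ref{f:lc}, the reduced fiber $(X_t^+)_{\rm red}$ is irreducible, normal and dominated by $U_t$. It has dimension at least three. By Zariski's main theorem, $X\dashrightarrow X^+$ is an isomorphism at the generic point of $X_t$. Since $X^+$ is Cohen--Macaulay, $X_t^+$ is reduced. By adjunction, $(X_t^+,\Delta_t^+)$ and $(X_t^+,D_t^+)$ are crepant birational to $(X_t,\Delta_t)$ and $(X_t,D_t)$. Thus $X_t^+$ is a klt Fano variety, and $(X_t^+,D_t^+)$ is a positive pair. Its ring is $R_{B,t}$, because $X^+\setminus D^+$ is affine over $B$.
\end{proof}

\subsection{A terminal model}
Let $(X,D)$ be a maximal pair with $X$ of Fano type, and let $(X^+,D^+)$ be its anticanonical model. Let $X^\circ\subset X$ be the complement of the double curves of $D$ and of the indeterminacy locus of $X\dashrightarrow X^+$. It contains $U$, and its complement has codimension at least two.

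\begin{lemma}\label{lem:model}
There is a projective $\bQ$-factorial crepant model $(Y,D_Y)\to(X^+,D^+)$ such that
\begin{enumerate}
\item $X^\circ$ is an open subset of $Y$;
\item $D_Y$ is reduced, and it is the support of the pullback $L$ of $D^+$;
\item $(Y,D_Y-\epsilon L)$ is a terminal klt pair for some rational $\epsilon>0$;
\item the locus $Y^\circ$ where $(Y,D_Y)$ is snc has finite complement.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a common log resolution $W$ of $(X,D)$ and $(X^+,D^+)$ that is an isomorphism over $X^\circ$. Write $\dv\Omega=E-D_W$, where $E$ and $D_W$ are effective with no common component. Let $E'$ be the sum of the divisors that map into $D^+$ and are not in $D_W$. The $(K_W+D_W+\frac12E')$-MMP over $X^+$ contracts exactly the components of $E+E'$ \cite[Theorem 1.8]{Bir}, and it does not affect $X^\circ$. The result is a dlt model $(Y_1,D_1)$ satisfying (1) and (2).

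Let $Y$ be a $\bQ$-factorial terminalization of $(Y_1,D_1-\epsilon L)$. It extracts only lc places of $(Y_1,D_1)$ and crepant divisors with center not in $D_1$. So (1)--(3) hold, and $Y$ is smooth in codimension two. Along a curve that is not an lc center, $D_Y$ is generically smooth. A curve that is an lc center maps onto a stratum of $D_1$. Over the generic point of that stratum the morphism $Y\to Y_1$ is toroidal, so the components of $D_Y$ are normal there. This gives (4).
\end{proof}

Let $\mathfrak Y$ be the index one covering stack of $Y$. It has isolated hypersurface singularities, and the components $D_i$ of $D_Y$ are Cartier on it \cite[Lemma 5.1]{Kaw88}. By a deformation of $(Y,D_Y)$ we mean a deformation of $\mathfrak Y$ together with these Cartier divisors.

\begin{lemma}\label{lem:unobs}
Deformations of $(Y,D_Y)$ are unobstructed, with tangent space $H^1(Y^\circ,T(-\log D_Y))$.
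\end{lemma}

\begin{proof}
Write $D=D_Y$. Deformations are controlled by $\Ext^i(\bL,\mO)$, where the logarithmic cotangent complex $\bL$ \cite{Ols} is the sheaf in the extension
\[
0\to\Omega^1_{\mathfrak Y}\to\bL\to\textstyle\bigoplus\mO_{D_i}\to0 .
\]
It has projective dimension at most one, and it equals $\Omega^1(\log D)$ on $Y^\circ$. The description of the tangent space follows because $\mO$ has depth three. Serre duality gives $\Ext^2(\bL,\mO)^*=H^1(\bL(-D))$.

We claim that this space is spanned by the classes $d\log P$ of Cartier divisors $P$ on $Y$ that are disjoint from $D$. Here $P$ is viewed as a line bundle trivialized along $D$.

Let $S\subset Y^\circ$ be a general, sufficiently ample surface. Then $H^1(\bL(-D-S))=0$ by duality and Serre vanishing, and $H^1(\mO_S(-D-S))=0$ by Kodaira vanishing. So restriction gives an injection
\begin{equation}\label{eq:inj}
H^1(\bL(-D))\hookrightarrow H^1(\Omega^1_S(\log D)(-D))=\Gr^1_FH^2_c(S\setminus D).
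\end{equation}
Let $W\to Y$ be a log resolution that is an isomorphism over $Y^\circ$. Let $D_W$ be the reduced preimage of $D$, and put $\tilde V=W\setminus D_W$. Local sections of $\bL(-D)$ pull back to sections of $\Omega^1_W(\log D_W)(-D_W)$. Hence \eqref{eq:inj} factors through $\Gr^1_FH^2_c(\tilde V)$.

The variety $\tilde V$ is a resolution of the affine threefold $X^+\setminus D^+$. By \ref{f:artin}, $H^4(\tilde V)$ injects into $H^4$ of the exceptional locus. Dually, $H^2_c(\tilde V,\bQ)$ is spanned by compact divisors. Their images in $Y$ are $\bQ$-Cartier divisors or have higher codimension. The claim follows from \eqref{eq:inj}.

As $H^2(\mO_Y(-D))=H^2(\omega_Y)=0$, line bundles trivialized along $D$ lift to every deformation over $A_k=\bC[t]/(t^{k+1})$. So $H^1(\bL_k(-D_k))\to H^1(\bL(-D))$ is surjective. The relative dualizing sheaf is $\mO(-D_k)$, since $H^1(\mO_Y)=0$. By duality, $\Ext^2(\bL_k,t^k\mO_k)\to\Ext^2(\bL_k,\mO_k)$ is injective. Thus $\Ext^1(\bL_k,\mO_k)\to\Ext^1(\bL_{k-1},\mO_{k-1})$ is surjective, and the $T^1$-lifting criterion \cite{Ran,Kaw92} applies.
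\end{proof}

\subsection{Deformation}

\begin{proposition}\label{prop:def}
Consider a complete family over $M$, and let $X_s$ be of Fano type. There is a saturated sublattice $\Lambda_s\subset K$ with the following properties. Let $M_s$ be the connected component through $s$ of the smooth locus $\{t\mid\chi_t=\chi_s\text{ on }\Lambda_s\}$. Let $M_s^\circ$ be the set of $t\in M_s$ at which $h^0(X_t,mD_t)$ takes its generic value on $M_s$ for all sufficiently divisible $m$.
\begin{enumerate}
\item The family is of Fano type over a non-empty open subset of $M_s$.
\item $M_s^\circ$ contains $s$ and a non-empty open subset of $M_s$.
\item $\mO(U_t)$ kills $\Lambda_s$ for every $t\in M_s^\circ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $(X,D)=(X_s,D_s)$, and take $Y$ as in Lemma \ref{lem:model}.

Step 1. We define $\Lambda_s$. Put $V^\circ=Y^\circ\setminus D_Y\supset U$, and let $\Lambda$ be the kernel of $H_3(U,\bQ)\to H_3(V^\circ,\bQ)$. It is a quotient of $H_4(V^\circ,U)=H^2_c(V^\circ\setminus U)(3)$, so it lies in $W_{-4}$. The form $\Omega$ is regular on $V^\circ$, so its periods vanish on $\Lambda$. Thus $\Lambda$ injects into $K_\bQ$. Set $\Lambda_s=\Lambda\cap K$. Near $s$, the locus $M_s$ is defined by $\int_\alpha\Omega_t=0$ for $\alpha\in\Lambda$. Let $N$ be the smooth germ defined by the same equations in the Kuranishi space of $(X,D)$.

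Step 2. We deform $Y$ and extend sections. By Lemma \ref{lem:unobs} and $H^2(\mO_Y)=0$, there is a projective versal deformation $(\mY,\mD)\to(B,0)$ with $B$ a smooth variety. Line bundles on $Y$ extend after an \'etale base change. Extend $L$ to the divisor $\mL$ on $\mY$ with the same coefficients. By Kawamata--Viehweg vanishing, after shrinking $B$, the divisor $\mL$ is semiample and big over $B$, and $h^0(Y_b,mL_b)$ is constant for sufficiently divisible $m$. In particular, $\mY/B$ and its fibers are of Fano type.

Let $A$ be a general very ample divisor on $X$. Its strict transform $A_Y$ is movable, and $H^0(Y,mA_Y)=H^0(X,mA)$ for all $m$. Passing to a multiple, we may extend $A_Y$ to a Cartier divisor $\mA$ on $\mY$. We claim that $h^0(Y_b,mA_b)$ is constant near $0$ for each sufficiently divisible $m$.

It suffices to check this over a very general curve $C\ni0$. Near $Y$, the variety $\mY_C$ is $\bQ$-factorial \cite[Corollary 3.2]{dFH}. Put $\Delta=\mD-\epsilon\mL+\epsilon G$ for a general $G\sim_\bQ\mL$. Then $(Y,\Delta|_Y)$ is a terminal Calabi--Yau pair, and $(\mY_C,\Delta+Y)$ is plt. Run an $\mA$-MMP over a neighborhood of $0$ in $C$.

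Suppose that the steps so far are isomorphisms at the codimension one points of the central fibers. Since $A_Y$ is movable, the next contraction is small on the central fiber, so it is a flipping contraction. After the flip, the central fiber is normal and carries an effective boundary crepant to $\Delta|_Y$. A divisor of that fiber inside the flipped locus would be exceptional over $Y$ with discrepancy at most zero. This is impossible, so the supposition holds at every step. At the end $\mA$ is nef, and Kawamata--Viehweg vanishing on the central fiber proves the claim.

Step 3. We deform $X$. By Step 2, the relative ample model $\mX$ of $\mA$ is flat near $0$, with central fiber $X$. The birational map $\mY\dashrightarrow\mX$ is an open immersion near $X^\circ$. Together with the images of the components of $\mD$, this gives a deformation of $(X,D)$ over $(B,0)$. For $b$ near $0$, the map $Y_b\dashrightarrow X_b$ is a birational contraction, so $X_b$ is of Fano type.

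Each $\alpha\in\Lambda$ bounds a compact chain in $V^\circ$, and this chain persists in the smooth part of $Y_b\setminus\mD_b$. So the deformation defines a map $(B,0)\to N$. We show that it is a submersion.

Let $\xi$ be tangent to $N$. Then $\nabla_\xi\Omega\in F^2H^3(U)$ vanishes on $\Lambda$. By strictness, it is the restriction of a class in $F^2H^3(V^\circ)$. The image of that class in $\Gr^2_F$ restricts to an element
\[
\eta\in H^1(Y^\circ,\Omega^2(\log D_Y))\simeq H^1(Y^\circ,T(-\log D_Y)).
\]
By Lemma \ref{lem:unobs}, $\eta$ comes from $T_0B$. By \eqref{eq:dchi}, $\eta$ and $\xi$ agree on $X^\circ$. Restriction to $X^\circ$ is injective on $H^1(T_X(-\log D))$, since $X\setminus X^\circ$ has codimension at least two. So $\eta$ maps to $\xi$.

Step 4. The fibers over an analytic neighborhood of $s$ in $M_s$ are therefore of Fano type. By countability, those with a klt complement of some fixed index are Zariski dense in $M_s$. Now (1) follows from \cite[Theorem 1.2(iii)]{CLZ}.

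Over a smaller open set, the relative anticanonical model restricts to the anticanonical model of each fiber. So $M_s^\circ$ contains a non-empty open set. The coefficients of $L$ along the components of $D$ are at most one. For $b$ near $0$ and $m$ sufficiently divisible, this gives
\[
h^0(X_b,mD_b)\geq h^0(Y_b,mL_b)=h^0(Y,mL)=h^0(X,mD).
\]
By semicontinuity $s\in M_s^\circ$, which proves (2).

If $b$ corresponds to a point of $M_s^\circ$, equality holds above. Then every function on $U_b$ is regular on $Y_b\setminus\mD_b$, and $\mO(U_b)$ kills $\Lambda_s$ by Stokes' theorem. For an arbitrary $t\in M_s^\circ$, each $f\in\mO(U_t)$ extends over a Zariski open subset of $M_s$. For $\alpha\in\Lambda$, the function $\int_\alpha f\Omega$ is holomorphic there and vanishes at very general points near $s$. So it vanishes identically, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
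We may assume that the family is complete. Take $c$ from Proposition \ref{prop:div} and $\Lambda_s$ from Proposition \ref{prop:def}. The ring $\mO(U_s)$ kills $\Lambda_s$, so (1) follows from Corollary \ref{cor:order}. Statement (2) follows from Proposition \ref{prop:def}(1) and Proposition \ref{prop:spec}.
\end{proof}

\section{Families with a Zariski dense set of Fano type fibers}\label{sec:dense}

\subsection{Intersections of Fano type loci}
Fix a complete family over $M$. For a Fano type fiber $X_s$ and $t\in M_s$, put $\Theta_{s,t}=\Theta(R_{M_s,t})$. By Proposition \ref{prop:spec} and Corollary \ref{cor:order},
\begin{equation}\label{eq:key}
\chi_t^c\ \text{ is trivial on }\ \Theta_{s,t}.
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $X_s$ and $X_u$ be of Fano type. Let $Z\subset M_s\cap M_u$ be an irreducible subvariety that meets $M_u^\circ$. Then $\Lambda_u\subset\Theta_{s,t}$ for every $t\in Z$. In particular, $\Lambda_s\subset\Theta_{s,t}$ for every $t\in M_s$.
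\end{lemma}

\begin{proof}
Let $\beta\in\Lambda_u$. Its lift $\alpha$ with $\int_\alpha\Omega=0$ is locally constant on $M_u$. Let $f$ be a regular function on the complement of $D$ over a neighborhood of $t$ in $M_s$. By semicontinuity, very general points of $Z$ lie in $M_u^\circ$. At those points $\int_\alpha f\Omega=0$ by Proposition \ref{prop:def}(3). By continuity, the same holds at $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that the family is pulled back from a complete family over $M$, and we view $S$ in $M$. It suffices to cover $S$ by finitely many loci $M_u$. Indeed, $T$ then maps into one of them, so all fibers are of Fano type by Theorem \ref{thm:structure}, and \cite[Theorem 1.2(ii)]{CLZ} applies.

If $\chi$ lifts through an isogeny $\bT'\to\bT$, we may replace $\bT$ by $\bT'$, the lattice $K$ by the character lattice of $\bT'$, and all sublattices by their saturations. The loci $M_s$ do not change, and \eqref{eq:key} remains true after multiplying $c$ by the degree of the isogeny.

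Step 1. We treat case (i). We may assume that $\chi\colon M\to\bT$ is surjective with connected fibers. Let $r=\rk K$, fix distinct primes $p_1,\dots,p_r$ not dividing $c$, and put $Q=cp_1\cdots p_r$. Fix a point $t(y)\in M$ over each $y\in\bT$ with $y^Q=1$. We show that every $M_s$ is contained in $M_u$ for one of these finitely many points $u$.

The locus $M_s$ is the preimage of $H=\{y\mid y=\chi_s\text{ on }\Lambda_s\}$. Since $\Lambda_s$ is a direct summand of $K$, there is $y_0\in H$ with $y_0^c=1$. Given $y_0,\dots,y_i\in H$, put
\[
\Theta_j=\Theta_{s,t(y_j)},\qquad I_i=\Theta_0\cap\dots\cap\Theta_i\supset\Lambda_s .
\]
If $I_i\neq\Lambda_s$, choose $\eta_{i+1}\in\bT$ of order $p_{i+1}$ that is trivial on $\Lambda_s$ but not on $I_i$. This is possible because both lattices are saturated. Put $y_{i+1}=y_i\eta_{i+1}$. By \eqref{eq:key}, $y_i^c$ is trivial on $I_i$ and $y_{i+1}^c$ is trivial on $\Theta_{i+1}$. So $I_i\not\subset\Theta_{i+1}$, and the rank of $I_{i+1}$ is smaller than that of $I_i$. Hence $I_k=\Lambda_s$ for some $k\leq r$.

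Let $u=t(y_k)\in M_s$. Then $X_u$ is of Fano type, and $\Lambda_u\subset\Theta_k$ because $R_{M_s,u}\subset\mO(U_u)$. The character $y_k^c=(\eta_1\cdots\eta_k)^c$ is trivial on $\Theta_k$. By the choice of the primes, each $\eta_i$ is trivial on $\Theta_k$. So all the points $t(y_i)$ lie on
\[
Z=\{t\in M\mid\chi_t=y_k\text{ on }\Theta_k\}.
\]
This is an irreducible subvariety of $M_s\cap M_u$, and it contains $u\in M_u^\circ$. Lemma \ref{lem:transfer} gives $\Lambda_u\subset I_k=\Lambda_s$. Therefore $M_s\subset M_u$.

Step 2. In Steps 2 and 3 we show that, in any complete family, only finitely many of the loci $M_s$ are divisors. Suppose that $M_1,M_2,\dots$ are distinct such divisors, with lattices $\bZ\beta_j$. In this step we put them in general position.

Let $W$ be the normalization of $\bT$ in the algebraic closure of $\bC(\bT)$ in $\bC(M)$. We may assume that $W\to\bT$ factors through no non-trivial isogeny. Each $M_j$ dominates a translate $H_j$ of a subtorus, on which $\beta_j$ is a $c$-th root of unity. So infinitely many of the lines $\bQ\beta_j$ are distinct. Passing to a subsequence, we may assume that they are pairwise distinct, and that all infinite subsets of them span the same space. Let $K_0$ be its intersection with $K$, of rank $r\geq2$.

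There is a proper closed subset $\Sigma\subset\bT$ outside of which $W\to\bT$ is \'etale and $M\to W$ is surjective with irreducible fibers. By \ref{f:zan}, after discarding finitely many $j$,
\begin{equation}\label{eq:sheet}
\emptyset\neq\chi^{-1}(H_j\setminus\Sigma)\subset M_j .
\end{equation}

Let $\bT_0=\Hom(K_0,\bC^*)$, and let $\bar H_j\subset\bT_0$ be the image of $H_j$. The points of $\bT_0$ whose fiber in $\bT$ lies in $\Sigma$ form a proper closed subset $\Sigma_0$. By Proposition \ref{prop:def}(2), there is also a proper closed subset $\Sigma_j\subset\bar H_j$ outside of which every component of a fiber of $M_j\to\bar H_j$ meets $M_j^\circ$.

For a set $J$ of indices, put $\bar H_J=\bigcap_{j\in J}\bar H_j$. After renumbering, we may assume that $\beta_1,\dots,\beta_r$ are independent, and that no component of $\bar H_J$ lies in $\Sigma_0$ when $J\subsetneq\{1,\dots,r\}$. To see this, choose the indices one at a time. If $|J|\leq r-2$, then $\Sigma_0\cap\bar H_J$ contains only finitely many divisors of $\bar H_J$. If $\bar H_j$ contains a given one of them, then $\beta_j$ lies in a fixed proper subspace of $K_0\otimes\bQ$. This excludes only finitely many $j$.

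Step 3. The vectors $\beta_N$ are unbounded. So, for some $J\subset\{1,\dots,r\}$ with $r-1$ elements, the determinant of $\beta_N$ and $(\beta_j)_{j\in J}$ is unbounded. When this determinant is non-zero, its absolute value is the cardinality of $\bar H_N\cap\bar H_J$. The curve $\bar H_J$ meets $\Sigma_0$ in a finite set. Hence there are arbitrarily large $N$ and points
\[
y\in(\bar H_N\cap\bar H_J)\setminus\Sigma_0\quad\text{with}\quad y^c\neq1 .
\]
We may also assume that, for each $j\in J$, the component of $\bar H_N\cap\bar H_j$ through $y$ is not contained in $\Sigma_j$. If $r=2$, this excludes finitely many $y$. If $r\geq3$, it excludes finitely many $N$, by the argument at the end of Step 2.

Choose $t\in M$ over $y$ with $\chi_t\notin\Sigma$. By \eqref{eq:sheet}, $t$ lies on $M_N$ and on each $M_j$ with $j\in J$. The component of $M_N\cap M_j$ through $t$ meets $M_j^\circ$, since $\chi$ is smooth. By Lemma \ref{lem:transfer}, the ring $R_{M_N,t}$ kills $\beta_N$ and all $\beta_j$ with $j\in J$. It therefore kills $K_0$. Now \eqref{eq:key} gives $y^c=1$, a contradiction.

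Step 4. In case (ii), Theorem \ref{thm:structure}(1) gives $\rk\Lambda_s\leq1$ for $s\in S$. So $M_s$ is $M$ or a divisor, and Steps 2 and 3 apply. In case (iii), the only other possibility is $\Lambda_s=K$. Then $M_s$ is a component of the preimage of a $c$-torsion point, and there are finitely many such components.
\end{proof}

\subsection{Blow-ups of toric threefolds}\label{subsec:toric}
The following construction is that of \cite{GHKb} for cluster varieties, without any skew-symmetry condition. Let $\bar X$ be a smooth projective toric threefold. Let $E_1,\dots,E_k$ be toric prime divisors, any two of which are equal or disjoint. For each $i$, let $\varphi_i\colon E_i\to\bP^1$ be a toric morphism given by a primitive character. For $a\in(\bC^*)^k$, blow up the curves $C_i=\varphi_i^{-1}(a_i)$ successively, each on the strict transform of $E_i$. With the strict transform of the toric boundary, this gives a family of maximal pairs over $(\bC^*)^k$.

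\begin{proof}[Proof of Corollary \ref{cor:main}]
For (1), if $\chi$ is constant, then every $\chi_s$ is injective. Otherwise, by \ref{f:mau}, the kernel of $\chi_s$ has rank at most one for all but finitely many $s$. In both cases Theorem \ref{thm:main}(ii) applies.

For (2), the logarithmic tangent bundle of $\bar X$ is trivial, so its $H^1$ vanishes. For the $i$-th blow-up, the derived direct image of the new logarithmic tangent bundle is the kernel of the surjection from the old one onto $N_{C_i/E_i}\simeq\mO_{C_i}$. Varying $a_i$ gives a generator of $H^0(N_{C_i/E_i})$. By induction on $i$, the family is complete. After the finite \'etale base change of Section \ref{sec:pre}, its base is still a torus. Its period map is then a smooth morphism of tori, hence a translate of a surjective homomorphism. So Theorem \ref{thm:main}(i) applies.
\end{proof}

\begin{remark}
The lattice $\Lambda_s$ cannot always be taken to be zero, even in these families.

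Choose eight general points on the three toric lines of $\bP^2$, with two, three and three points on them. Let $p_1$ be one of the points on the first line, and let $q$ be a variable point on that line. Let $\bar X\to\bP^2$ be toric, induced by the projection $\bZ^3\to\bZ^2$, and assume that the rays
\[
(1,0,0),\quad(0,1,0),\quad(-1,-1,0),\quad(1,0,1)
\]
give pairwise disjoint divisors. Blow up the curves over the eight points in the first three divisors, and the curve over $q$ in the fourth.

Let $A$ be the ring of functions on the complement of the anticanonical cycle in the eight-point blow-up of $\bP^2$, which is a del Pezzo surface. If $z$ is the third torus coordinate, then
\[
\mO(U_q)=\bigoplus_{k\in\bZ}\{g\in A\mid\ord_q(g)\geq-k\}\,z^k .
\]
For $q=p_1$, this ring contains $A$, $z$ and $g/z$ for some $0\neq g\in A$. So $D$ is big, and a general combination of finitely many such functions satisfies \eqref{eq:f0}. The fiber is therefore of Fano type. For very general $q$, the complement of the cycle in the nine-point blow-up has only constant functions, so the summands with $k<0$ vanish. Then the lc place $(0,0,1)$ violates \eqref{eq:f0}, and the fiber is not of Fano type.
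\end{remark}

\end{document}
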